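\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}

\begin{document}

\title{Quantum Bouncer: What Slit Transmission\\ Does and Does Not Determine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum bouncer (QB), a particle held on a mirror by gravity, was studied in Grenoble by counting ultracold neutrons behind a slit with an absorbing ceiling. Vankov objected that such counts carry too little information about the vertical motion. We examine the question in the standard loss model of the slit, with the vertical potential treated as an unknown function. At one slit length the objection holds exactly. Any finite number of QB levels can be given independent small shifts without changing any point of the transmission curve in the scanned range, even if the beam and the absorber are completely known. If the length is varied too, the objection fails. Counts in an arbitrarily small window of heights and lengths determine the potential in the whole slit up to a constant, and hence the vertical probability densities of all its modes, even if the absorber strength and the mode populations are unknown. The levels follow from a strictly convex minimization. With $N$ decay rates and their logarithmic height derivatives known to accuracy $\varepsilon$, the error is $O((N^{-2}+\varepsilon N^2)\ln N)$.

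\medskip
Key words: quantum bouncer; ultracold neutrons; absorbing wave guide; inverse spectral problem.

{\small\it PACS 03.65.Ge, 04.80.Cc, 02.30.Zz}
\end{abstract}

\section{Introduction}

The vertical motion of a neutron above a mirror obeys the 1D Schr\"odinger equation
\begin{equation}
-\varphi''+V(z)\varphi=e\varphi,\qquad z>0,\qquad \varphi(0)=0 .
\label{open}
\end{equation}
Our unit of length is $(\hbar^2/2m^2g)^{1/3}=5.87\ \mu$m and our unit of energy is $0.602$ peV. Gravity is then $V(z)=z$. The normalized QB states are $\varphi_n=\Ai(z-e_n)/\Ai'(-e_n)$, where $\Ai(-e_n)=0$. The first two levels are $e_1=2.338$ and $e_2=4.088$.

In the Grenoble experiment \cite{Nes}, evidence for these states was drawn from the count rate behind a slit, recorded as a function of the absorber height. Hansson et al.\ \cite{Hansson} argued that confinement alone could imitate the curve. Westphal et al.\ \cite{Westphal} answered by analyzing the slit turned upside down. Vankov \cite{Vankov} raised a broader objection: a horizontal flux is insensitive to the vertical probability density, so the data cannot establish the states. His argument was qualitative.

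There are detailed theories of the losses in the slit \cite{Voronin,MN,EM}, and transmission curves have since been measured and fitted with the GRANIT spectrometer \cite{GRANIT}. The analyses known to us either fix the potential or vary it in a family with a few parameters. Examples are short-range forces \cite{Baessler} and isospectral deformations, which keep the levels and change the densities \cite{KB}. Such fits do not show whether the counts themselves determine the levels and densities.

We address that question with no assumed form of the potential. Theorem~\ref{T1} turns Vankov's conclusion into an exact statement for one slit length. Theorem~\ref{T2} shows that the same apparatus, with variable length, determines the potential throughout the slit. Theorem~\ref{T3} reconstructs the levels from finitely many inexact decay rates.

Classical inverse spectral theory \cite{BM,PT} recovers a potential from eigenvalues together with norming constants. The difficulty here is that the counts contain only norming constants. No eigenvalue is given, and the height dependence has to replace the whole spectrum.

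\section{Setup and general physical conditions}

The mirror is at $z=0$. The absorber has length $L$, and its height $h$ ranges over $I=[h_1,h_2]$, where $0<h_1<h_2$. The potential $V\in C^3[0,h_2]$ is real and does not depend on $h$. The model has two premises.

a) The modes of the slit are the normalized real solutions of
\[
-\psi_n''+V\psi_n=E_n(h)\psi_n,\qquad \psi_n(0)=\psi_n(h)=0,\qquad E_1<E_2<\dots
\]
Thus the deformation of the Airy functions by the ceiling is included.

b) The modes decay independently, at rates proportional to
\[
w_n(h)=\psi_n'(h)^2>0 .
\]
The count rate is then
\begin{equation}
T(h,L)=\sum_{n\ge1}A_nF\big(\gamma Lw_n(h)\big),\qquad F(s)=\int e^{-s\tau}d\mu(\tau).
\label{T}
\end{equation}
The populations $A_n\ge0$ form a bounded sequence and include the flux and the detector efficiency. The constant $\gamma>0$ is the absorber strength. The probability measure $\mu$ has compact support in $(0,\infty)$ and describes the spread of the loss per unit length caused by the spread of horizontal speeds. For one speed it is a point mass.

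Note. A flat absorber with a small complex scattering length $a$ acts as a wall displaced by $a$ \cite{Voronin}. By (\ref{motion}) below, the widths are $2|\mathrm{Im}\,a|\,w_n$ to first order. For a rough absorber the direct loss rate is proportional to the density at the wall, which is proportional to $w_n$ for a high wall potential, and the roughness enters through one constant \cite{MN,EM}. Formula (\ref{T}) omits interference and transitions between surviving modes. All our statements about counts refer to this model.

\medskip
Let $u(z,\lambda)$ solve $-u''+Vu=\lambda u$ with $u(0)=0$, $u'(0)=1$, and put
\[
M(h,\lambda)=-u'(h,\lambda)/u(h,\lambda).
\]
We use two classical facts. By the Borg--Marchenko theorem, $M(h,\cdot)$ determines $V$ on $[0,h]$ \cite{BM}. Also, $u$ is entire in $\lambda$, and for $\lambda=k^2\to+\infty$ \cite{PT},
\begin{equation}
u'=\cos kz+O(k^{-1}),\qquad \partial_\lambda u=\frac{z\cos kz}{2k^2}+O(k^{-3}).
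\label{uas}
\end{equation}
We write $k_n=\pi n/h$, and $\bar f$ for the mean of $f$ over $[0,h]$.

\begin{lemma}\label{L1}
Uniformly for $h\in I$ and for $V$ in bounded subsets of $C^3[0,h_2]$,
\[
E_n=k_n^2+\bar V+O(n^{-2}),\qquad hw_n=2k_n^2+\bar V-V(h)+O(n^{-2}).
\]
\end{lemma}

\begin{proof}
The density $y=\psi_n^2$ satisfies $y'''=4(V-E_n)y'+2V'y$. Multiply by $p\in C^3$ with $p(0)=0$ and integrate by parts. With $\langle f\rangle=\int_0^hfy\,dz$, this gives the hypervirial identity
\[
2p(h)w_n=\langle p'''+4(E_n-V)p'-2pV'\rangle .
\]
For $f\in C^2$ take $p'=f-\bar f$, so that $p(h)=0$. Since $E_n\ge k_n^2-\|V\|_\infty$, we get $\langle f\rangle=\bar f+O(n^{-2})$. For the potentials $sV$ one has $dE_n/ds=\langle V\rangle$, and integration over $0\le s\le1$ gives the first formula. The choice $p=z$ gives $hw_n=2E_n-\langle2V+zV'\rangle$. The mean of $2V+zV'$ is $\bar V+V(h)$, and the second formula follows.
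\end{proof}

At $\lambda=E_n$ one has $\int_0^hu^2dz=u'(h)\,\partial_\lambda u(h)$. Hence $w_n=u'(h)/\partial_\lambda u(h)$, and the Laurent series of $M$ has the form
\[
M=\frac{w_n}{E_n-\lambda}+\sum_{j\ge0}b_{n,j}(\lambda-E_n)^j .
\]
We abbreviate $b_n=b_{n,0}$. Comparing coefficients in the Riccati equation $\partial_hM=M^2+\lambda-V(h)$ gives
\begin{gather}
\partial_hE_n=-w_n,\qquad \partial_hw_n=2w_nb_n,\label{motion}\\
\partial_hb_{n,j}=\sum_{i=0}^jb_{n,i}b_{n,j-i}-(j+3)w_nb_{n,j+1}+\delta_{j0}\big(E_n-V(h)\big)+\delta_{j1}.\label{chain}
\end{gather}
The first relation is Hadamard's formula. The second shows that $b_n=\frac12\partial_h\ln w_n$ can be read from the decay rate without knowing $\gamma$.

\begin{lemma}\label{L2}
For every $n$,
\begin{equation}
b_n=-\frac3h+\sum_{m\ne n}\left(\frac{w_m}{E_m-E_n}-\frac2h\right).
\label{sum}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{L1} the series
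\[
S(\lambda)=-\frac1h+\sum_{m\ge1}\left(\frac{w_m}{E_m-\lambda}-\frac2h\right)
\]
converges. We have $\mathrm{Im}\,M=\mathrm{Im}\,\lambda\int_0^h|u|^2dz/|u(h)|^2$, so $M$ is a meromorphic Herglotz function. By the Herglotz representation, $M-S$ is affine in $\lambda$.

For $V=0$ the two functions coincide: $M_0=S_0=-\sqrt\lambda\cot(\sqrt\lambda h)$. Let $\lambda\to-\infty$. Sturm comparison with the constant potentials $\pm\|V\|_\infty$ gives $M-M_0\to0$. The terms of $S-S_0$ tend to zero and are bounded by $C/m^2$, again by Lemma~\ref{L1}. So $M-S\to0$, and $M=S$. The constant Laurent coefficient at $E_n$ is (\ref{sum}).
\end{proof}

Equations (\ref{motion}) and (\ref{sum}) form a regularized infinite version of Calogero's ``goldfish'' equations for moving zeros \cite{Calogero}. The potential does not appear in them.

\section{Critique}

A Grenoble transmission curve is $T(\cdot,L)$ for one $L$. We grant the experimenter exact counts at every height in $I$, and full knowledge of the beam and the absorber. The lower end $h_1$ may be as small as one likes. The levels are still not determined.

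\begin{theorem}\label{T1}
Let $h_2>e_2-e_1$ (about $10.3\ \mu$m). Fix $L$, $\gamma$, $\mu$ and height-independent populations with $A_1>0$. For every $N$ and $\eta>0$ there is $\delta>0$ with the following property. For any real numbers $\tilde e_1,\dots,\tilde e_N$ with $|\tilde e_j-e_j|<\delta$, there is a continuous potential $V$ on $[0,\infty)$, of class $C^3$ on $[0,h_2]$, such that:

a) $|V'-1|<\eta$ on $[0,h_2]$, and $V'=1$ above $h_2$;

b) the lowest $N$ levels of (\ref{open}) are $\tilde e_1,\dots,\tilde e_N$;

c) $T(h,L)$ equals its value for pure gravity at every $h\in I$.
\end{theorem}

The density $\varphi_n^2$ determines $\varphi_n''/\varphi_n$, and hence $V$ up to a constant. So once one level spacing is changed, the density of every state differs from its Airy form, while the curve stays the same.

\begin{proof}
Put $V=z+q$, where $q\in C^3[0,h_2]$ is continued by the constant $q(h_2)$. Consider the map
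\[
\Phi(q)=\big(T(\cdot,L),\,e_1(q),\dots,e_N(q)\big)\in C^5(I)\times\mathbb R^N .
\]
We show that $\Phi$ is continuously differentiable near $0$ and that $D\Phi(0)$ is onto. By Graves' theorem \cite{Graves}, such a map takes every neighborhood of $0$ onto a neighborhood of $\Phi(0)$, which proves the assertion.

{\it Step 1: differentiability.} For $q=0$ all gaps $E_{n+1}(h)-E_n(h)$, $h\in I$, exceed some $4r>0$. Draw a circle of radius $2r$ around each level. Let $q$ be complex and continuous with $\|q\|_\infty<r$, and let $H$ be the Dirichlet operator on $[0,h]$. On the circles $\|(H-\lambda)^{-1}\|\le1/r$. Each circle encloses one simple eigenvalue, within $r$ of its center. The function $\chi=u/u(h)$ satisfies
\[
\chi=\frac zh-(H-\lambda)^{-1}\Big[(V-\lambda)\frac zh\Big],\qquad
M=-\frac1h-\int_0^h\frac zh(V-\lambda)\chi\,dz .
\]
So $M=O(n^4)$ on the $n$th circle. By contour integration, $E_n$, $w_n$ and each $b_{n,j}$ are analytic functions of $q$ with values in $C(I)$, of size $O(n^4)$. Cauchy's estimates give the same bound for their first two derivatives in $q$ when $\|q\|_\infty<r/2$.

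Now let $q$ be real and small in $C^3$. By (\ref{motion}) and (\ref{chain}), for $2\le l\le5$,
\[
\partial_h^lw_n=-2w_nV^{(l-2)}(h)+R_l ,
\]
where $R_l$ is a fixed polynomial in $E_n$, $w_n$, finitely many $b_{n,j}$, and the values $V^{(i)}(h)$ with $i\le l-3$. Lemma~\ref{L1} gives $w_n\ge cn^2-C$, and all derivatives of $F$ decay exponentially. Therefore (\ref{T}) converges uniformly after up to five differentiations in $h$ and two in $q$. The $e_j(q)$ are simple eigenvalues under a bounded perturbation, so they are analytic in $q$. Thus $\Phi$ is $C^1$.

{\it Step 2: the range is closed.} From here on all coefficients are taken at $q=0$, and $q$ denotes the variation. Put
\[
B_n(h)=-A_n\gamma L\,F'\big(\gamma Lw_n(h)\big)\ge0 .
\]
Note that $B_1>0$. By Step 1 the variation $\delta T$ satisfies
\[
\partial_h^5\,\delta T=P(h)q'''(h)+(Kq)(h),\qquad P=2\sum_nB_nw_n>0,
\]
with $\|Kq\|_\infty\le C\|q\|_{C^2}$. Hence $K$ is compact on $C^3$. Identify $C^5(I)$ with $C(I)\times\mathbb R^5$. Then $D\Phi(0)$ is a compact perturbation of $q\mapsto(Pq'''|_I,0)$, whose range is closed and of finite codimension. Compact perturbations preserve this property \cite[Theorem IV.5.26]{Kato}.

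It remains to show that a functional which annihilates the range is zero. Such a functional consists of a distribution $\nu$ of order at most five, supported in $I$, and numbers $c_1,\dots,c_N$. We have $\delta E_n=\int_0^hq\psi_n^2dz$ and $\delta w_n=-\partial_h\delta E_n$. So for all $q$,
\begin{equation}
\sum_n\nu\Big(B_n\,\partial_h\!\int_0^hq\psi_n^2\,dz\Big)+\sum_{j\le N}c_j\int_0^\infty q\varphi_j^2\,dz=0 .
\label{ann}
\end{equation}

{\it Step 3: passage to the energy axis.} Integration of $(\psi_n'^2+(E_n-z)\psi_n^2)'=-\psi_n^2$ gives
\begin{equation}
\psi_n'(0)^2=1+w_n .
\label{balance}
\end{equation}
Thus $\psi_n^2=(1+w_n)u(z,E_n)^2$, while $\varphi_j=u(z,e_j)$. For smooth functions $G(\lambda)$ define
\begin{equation}
\sigma(G)=\sum_n\nu\Big(B_n\,\partial_h\big[(1+w_n)G(E_n)\big]\Big)+\sum_{j\le N}c_jG(e_j).
\label{sigma}
\end{equation}
The height derivatives of $E_n$ grow polynomially in $n$, those of $B_n$ are $O(e^{-cn^2})$, and $0<E_n\le Cn^2$. So for some $\kappa>0$,
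\begin{equation}
|\sigma(G)|\le C\max_{i\le6}\ \sup_{\lambda\ge0}e^{-\kappa\lambda}|G^{(i)}(\lambda)| .
\label{decay}
\end{equation}
For bounded complex $z$, the function $u$ and its $\lambda$-derivatives are $O(e^{C\sqrt{|\lambda|}})$. Hence $\sigma(u(z,\cdot)^2)$ is entire in $z$. By (\ref{ann}), with $q$ supported in $(0,h_1)$, it vanishes on that interval, and therefore everywhere.

The Taylor coefficients of $u=\sum a_mz^m$ obey $(m+2)(m+1)a_{m+2}=a_{m-1}-\lambda a_m$. It follows that the coefficient of $z^{2l+2}$ in $u^2$ is a polynomial in $\lambda$ of degree exactly $l$, with the same leading term as for $\sin^2(\sqrt\lambda z)/\lambda$. So $\sigma(\lambda^l)=0$ for all $l\ge0$. By (\ref{decay}), $\sigma(e^{is\lambda})$ is analytic for $\mathrm{Im}\,s>-\kappa$, and all its derivatives vanish at $s=0$. Fourier inversion gives $\sigma(G)=0$ for every test function $G$.

{\it Step 4: the edge of the support.} If $\nu=0$, then $\sigma=0$ gives $c_j=0$ for all $j$. Suppose $\nu\ne0$. Let $h_*$ be the largest point of its support, and put $\lambda_*=E_1(h_*)$. We claim that the second sum in (\ref{sigma}) vanishes for $G$ supported near $\lambda_*$.

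If $h_*<h_2$, use (\ref{ann}) with smooth $q$ supported in $(h_*,h_2)$. The first sum drops out, so $\sum_jc_ju(z,e_j)^2$ vanishes on an interval, and hence identically. As in Step 3, $\sum_jc_je_j^l=0$ for all $l$, so all $c_j$ vanish.

If $h_*=h_2$, note that the only positive zero of $\varphi_2$ is $e_2-e_1$. Therefore $E_1(e_2-e_1)=e_2$. Since $E_1(h)$ decreases strictly and exceeds $e_1$, we have $e_1<\lambda_*<e_2$. This proves the claim.

For $n\ge2$ and $h\le h_*$ one has $E_n(h)\ge E_2(h_*)>\lambda_*$. So only the term $n=1$ contributes to $\sigma$ near $\lambda_*$. As $\partial_hE_1\ne0$, the functions $(1+w_1)G(E_1)$ run through all test functions supported near $h_*$. Thus the distribution $B_1\nu$ has zero derivative near $h_*$. It vanishes to the right of $h_*$, so it vanishes near $h_*$. Since $B_1>0$, this contradicts the choice of $h_*$.
\end{proof}

Note. Varying the length at one fixed height does not determine the levels either. This follows from the classical theory. For $V\in L^2[0,h]$ one may prescribe any increasing sequence $E_n=k_n^2+\mathrm{const}+\ell^2(n)$, together with any numbers $\kappa_n=\ln|u'(h,E_n)|$ such that $\sum n^2\kappa_n^2<\infty$ \cite{PT}. Moving finitely many $E_n$ multiplies $\partial_\lambda u(h,E_n)$ by positive factors $1+O(n^{-2})$. An admissible change of the $\kappa_n$ then restores every $w_n$.

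\section{Observation of the levels}

Neither scan suffices alone. Together they determine the potential, including its values far below the lowest absorber position.

\begin{theorem}\label{T2}
Consider two models (\ref{T}) with the same $\mu$, with potentials $V,\tilde V\in C^3[0,h_2]$ and absorber strengths $\gamma,\tilde\gamma$. Their populations may differ and may depend on $h$, and are positive for all $n\ge n_0$. Suppose the count rates agree for all $h\in I$ and all $L$ in some open interval. Then $\gamma=\tilde\gamma$, and $V-\tilde V$ is constant on $[0,h_2]$.
\end{theorem}

In particular, the counts determine all spacings $E_n-E_1$ and all densities $\psi_n^2$ at every height up to $h_2$. If the force above $h_2$ is known, as in Theorem~\ref{T1}, they also determine the spacings and densities over the open mirror.

\begin{proof}
{\it Step 1: from counts to decay rates.} Fix $h$. The sum (\ref{T}) is analytic for $\mathrm{Re}\,L>0$, so the count rates agree for all $L>0$. For real $s>1/2$,
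\[
\int_0^\infty L^{s-1}T(h,L)\,dL=\Gamma(s)\int\tau^{-s}d\mu(\tau)\ \sum_nA_n(\gamma w_n)^{-s}.
\]
The factors in front of the sum are positive and common to the two models. By the uniqueness of Dirichlet series, the sets $\{\gamma w_n:A_n>0\}$ and $\{\tilde\gamma\tilde w_n:\tilde A_n>0\}$ coincide.

Both $w_n$ and $\tilde w_n$ equal $2\pi^2n^2/h^3+O(1)$. Counting the elements below a large bound gives $\gamma=\tilde\gamma$. An equality $w_n=\tilde w_m$ then requires $|n^2-m^2|\le C$, so $m=n$ for large $n$. Thus $w_n=\tilde w_n$ on $I$ for all $n\ge n_1$, with $n_1$ independent of $h$.

{\it Step 2: the scanned interval.} By (\ref{motion}), $d_n=E_n-\tilde E_n$ is constant on $I$ for $n\ge n_1$. By Lemma~\ref{L1}, $d_n$ tends to the mean of $V-\tilde V$ over $[0,h]$, for each $h\in I$. Add a constant to $\tilde V$ to make the limit zero. Then $\int_0^h(V-\tilde V)dz=0$ for $h\in I$, and so
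\begin{equation}
V=\tilde V\ \text{ on } I,\qquad d_n=O(n^{-2}).
\label{dn}
\end{equation}

{\it Step 3: the constants $d_n$ vanish.} By (\ref{dn}), the Wronskian
\[
W(\lambda)=u(h,\lambda)\tilde u'(h,\lambda)-u'(h,\lambda)\tilde u(h,\lambda)
\]
does not depend on $h\in I$. Since $u(h,E_n)=\tilde u(h,\tilde E_n)=0$,
\[
W(E_n)=-u'(h,E_n)\int_{\tilde E_n}^{E_n}\partial_\lambda\tilde u(h,\lambda)\,d\lambda .
\]
On the range of integration $\sqrt\lambda\,h=\pi n+O(1/n)$. So (\ref{uas}) gives
\begin{equation}
\lambda^{3/2}W(\lambda)=-\frac\pi2\,nd_n\big(1+O(1/n)\big),\qquad \lambda\in J_n=[E_n(h_2),E_n(h_1)],
\label{W}
\end{equation}
uniformly on $J_n$.

Fix $1<\rho<h_2/h_1$ and put $n'=\lceil\rho n\rceil$. By Lemma~\ref{L1}, the intervals $J_n$ and $J_{n'}$ intersect for large $n$. At a common point (\ref{W}) gives
\[
|nd_n|\le(1+C/n)\,|n'd_{n'}| .
\]
Iterate this inequality. The indices grow geometrically, so the product of the factors converges, while $md_m\to0$ by (\ref{dn}). Hence $d_n=0$ for all large $n$.

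By (\ref{W}), the entire function $W$ vanishes on an interval, so $W\equiv0$. Thus $M(h_2,\cdot)=\tilde M(h_2,\cdot)$, and the Borg--Marchenko theorem completes the proof.
\end{proof}

An unknown offset of the height scale does no harm. If the second slit has height $h+h_0$, Step 1 gives $\gamma/h^3=\tilde\gamma/(h+h_0)^3$ on $I$, which forces $h_0=0$.

This proof uses the loss law for arbitrarily high modes. The next result needs it only for the lowest $N$. We solve (\ref{sum}) for the levels, reading it as the equilibrium condition for charges $w_n$ with logarithmic repulsion. The idea of such an equilibrium goes back to Stieltjes \cite{Szego}.

Fix $h$, and choose the zero of energy so that $\bar V=0$. Let $\hat w_n>0$ and $\hat b_n$, $n\le N$, be measured values of $w_n$ and $\frac12\partial_h\ln w_n$. For $m>N$ set
\[
\hat E_m=k_m^2,\qquad \hat w_m=\hat w_N+\frac2h(k_m^2-k_N^2).
\]

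\begin{theorem}\label{T3}
For any such data with $N\ge2$, the equations
\begin{equation}
\hat b_n=-\frac3h+\sum_{m\ne n}\left(\frac{\hat w_m}{\hat E_m-\hat E_n}-\frac2h\right),\qquad n\le N,
\label{est}
\end{equation}
have exactly one solution with $\hat E_1<\dots<\hat E_N<k_{N+1}^2$. It minimizes the strictly convex function (\ref{energy}) below. Suppose that $|\hat w_n-w_n|\le\varepsilon w_n$ and $|\hat b_n-b_n|\le\varepsilon$ for $n\le N$, and that
\[
\theta=(N^{-2}+\varepsilon N^2)\ln N\le1 .
\]
Then $\max_{n\le N}|\hat E_n-E_n|\le C\theta$, where $C$ depends only on $V$ and $h$.
\end{theorem}

\begin{proof}
For $x<k_{N+1}^2$ put
\[
U(x)=-\sum_{m>N}\Big[\hat w_m\ln\Big(1-\frac x{k_m^2}\Big)+\frac{2x}h\Big].
\]
The series converges and $U''>0$. Moreover $U\to+\infty$ as $x\to k_{N+1}^2$, and $U'\to-\infty$ as $x\to-\infty$. On the convex set $x_1<\dots<x_N<k_{N+1}^2$ define
\begin{equation}
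\mathcal E=\sum_{n\le N}\hat w_n\Big[U(x_n)-\Big(\hat b_n+\frac{2N+1}h\Big)x_n\Big]-\sum_{n<m\le N}\hat w_n\hat w_m\ln(x_m-x_n).
\label{energy}
\end{equation}
This function is strictly convex and tends to $+\infty$ at the boundary and at infinity. So it has exactly one critical point, its minimum. The equations $\partial\mathcal E/\partial x_n=0$ are (\ref{est}).

Put $\Delta_m=\hat E_m-E_m$ for all $m$. Subtracting (\ref{sum}) from (\ref{est}) gives
\begin{equation}
\sum_{m\ne n}\frac{\hat w_m(\Delta_n-\Delta_m)}{(\hat E_m-\hat E_n)(E_m-E_n)}
=\hat b_n-b_n-\sum_{m\ne n}\frac{\hat w_m-w_m}{E_m-E_n}.
\label{max}
\end{equation}
Lemma~\ref{L1} and the simplicity of the levels give $|E_m-E_n|\ge c|m^2-n^2|$. They also give $|\hat w_m-w_m|\le C\varepsilon m^2$ for $m\le N$, and
\[
|\Delta_m|\le C_0N^{-2},\qquad |\hat w_m-w_m|\le C(N^{-2}+\varepsilon N^2)\qquad(m>N).
\]
For $n\le N$ we have
\[
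\sum_{m\le N,\ m\ne n}\frac{m^2}{|m^2-n^2|}\le CN\ln N,\qquad \sum_{m>N}\frac1{m^2-n^2}\le\frac{C\ln N}N .
\]
So the right side of (\ref{max}) is at most $C\theta/N$ in modulus.

Choose $n\le N$ for which $D=|\Delta_n|$ is largest. If $D\le C_0N^{-2}$, we are done. Otherwise $|\Delta_m|\le D$ for all $m$. The denominators on the left of (\ref{max}) are positive, because both sequences increase. Hence all terms on the left have the same sign. Keep only those with $m\ge2N$. For them $\hat w_m\ge cm^2$, $E_m-E_n\le Cm^2$ and $\hat E_m-\hat E_n\le Cm^2+2D$. Therefore
\[
\frac{C\theta}N\ge(D-C_0N^{-2})\sum_{m\ge2N}\frac1{m^2+D}\ge c\,\frac{D-C_0N^{-2}}{N+\sqrt D}.
\]
Thus $D\le C\theta(1+\sqrt D/N)$. Since $\theta\le1$, this first bounds $D$ by a constant, and then gives $D\le C\theta$.
\end{proof}

With $N$ of order $\varepsilon^{-1/4}$ the error is $O(\varepsilon^{1/2}\ln(1/\varepsilon))$. With $\varepsilon=0$ and $N\to\infty$, the sequences $w_n$ and $\partial_hw_n$ at a single height determine all $E_n-\bar V$. Through $M=S$ they then determine $V-\bar V$.

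Two points arise in applying the theorem.

a) {\it Calibration.} One measures $\gamma w_n$ rather than $w_n$. For $N'=\lfloor N/2\rfloor$, Lemma~\ref{L1} gives $w_N-w_{N'}=2(k_N^2-k_{N'}^2)/h+O(N^{-2})$. This yields $\gamma$ with relative error $O(\varepsilon+N^{-4})$, which does not change the order of the bound.

b) {\it Labeling.} The rates must be assigned to the modes in order of energy. For gravity this is the order of increasing rate. To see this, put $Q=\Ai^2+\Bi^2$. A real solution of the Airy equation is a multiple of $\sqrt Q\sin\vartheta$ with $\vartheta'=1/(\pi Q)$, so its squared slope at a zero is proportional to $1/Q$. By (\ref{balance}) and \cite[Eq.~9.11.4]{DLMF},
\[
1+\frac1{w_n}=\frac{Q(h-E_n)}{Q(-E_n)},\qquad Q(x)=\pi^{-3/2}\int_0^\infty t^{-1/2}e^{xt-t^3/12}dt .
\]
The integral shows that $\ln Q$ is strictly convex. So the ratio decreases with $E_n$, and $w_1<w_2<\dots$ By continuity and Lemma~\ref{L1}, the same order holds for all $V$ close enough to $z$ in $C^3$.

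\section{Experimental results}

We report no new data, and only indicate how the theorems bear on published ones.

The curves analyzed in \cite{Nes,Westphal} are height scans at a fixed length. By Theorem~\ref{T1}, levels obtained from such a curve depend on an assumed form of the potential, and better statistics cannot remove this dependence. The theorem is local: we have no numerical value for $\delta$. It does not invalidate fits within a stated family of potentials. Nor does it concern resonance spectroscopy \cite{Jenke} or position-sensitive detection \cite{Ichikawa}, which measure other quantities.

The inverted slit \cite{Westphal,MN} tests the presence of gravity, which Theorem~\ref{T1} does not dispute. For $V=z$, exchanging mirror and absorber replaces $w_n$ by $w_n+1$, by (\ref{balance}). At one neutron speed this multiplies the whole curve by a constant that is the same for all modes.

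The fit in \cite{Westphal} needed a relative ground-state population of $0.77\pm0.04$, for unknown reasons. Vankov counted the low population against the observation of the ground state. For Theorem~\ref{T2} it is immaterial. The ground-state density is determined even if that state is not populated at all.

Two questions remain open. We have not decided whether finitely many lengths can give uniqueness. Also, Theorem~\ref{T3} starts from decay rates. Extracting many rates from a noisy sum of exponentials is ill-conditioned, and we give no estimate of the counting time required.

\section{Conclusion}

In the standard loss model, Vankov's objection is exactly right for a transmission curve taken at one slit length. Potentials with different level spacings and different densities produce the same curve. The limitation does not extend to flux measurements as such. When height and length are both varied, over ranges however small, the counts determine the vertical potential and all probability densities in the slit, with no knowledge of the absorber strength or the populations. The levels can be computed from the decay rates by a convex minimization with a controlled error.

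\begin{thebibliography}{99}

\bibitem{Nes} V. V. Nesvizhevsky et al. Nature {\bf 415}, 297 (2002); Eur. Phys. J. {\bf C40}, 479 (2005).

\bibitem{Hansson} J. Hansson, D. Olevik, C. T\"urk, H. Wiklund. Phys. Rev. {\bf D68}, 108701 (2003). Reply: ibid., 108702.

\bibitem{Westphal} A. Westphal et al. ``A quantum mechanical description of the experiment on the observation of gravitationally bound states''. Eur. Phys. J. {\bf C51}, 367 (2007).

\bibitem{Vankov} A. A. Vankov. ``Quantum bouncer: theory and experiment''. arXiv:0906.5138 (2009).

\bibitem{Voronin} A. Yu. Voronin et al. ``Quantum motion of a neutron in a wave-guide in the gravitational field''. Phys. Rev. {\bf D73}, 044029 (2006).

\bibitem{MN} A. E. Meyerovich, V. V. Nesvizhevsky. ``Gravitational quantum states of neutrons in a rough waveguide''. Phys. Rev. {\bf A73}, 063616 (2006).

\bibitem{EM} M. Escobar, A. E. Meyerovich. Phys. Rev. {\bf A83}, 033618 (2011); Adv. High Energy Phys. {\bf 2014}, 185414 (2014).

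\bibitem{GRANIT} B. Cl\'ement et al. ``Manipulation of gravitational quantum states of a bouncing neutron with the GRANIT spectrometer''. arXiv:2205.11130 (2022).

\bibitem{Baessler} S. Bae{\ss}ler et al. ``Constraints on spin-dependent short-range interactions using gravitational quantum levels of ultracold neutrons''. arXiv:0902.3139 (2009).

\bibitem{KB} S. Kondratyuk, P. G. Blunden. ``Interpretation of the neutron quantum gravitational states in terms of isospectral potentials''. arXiv:0907.5216 (2009).

\bibitem{BM} V. A. Marchenko. ``Sturm--Liouville Operators and Applications''. Birkh\"auser (1986). For a short proof: C. Bennewitz. Commun. Math. Phys. {\bf 218}, 131 (2001).

\bibitem{PT} J. P\"oschel, E. Trubowitz. ``Inverse Spectral Theory''. Academic Press (1987).

\bibitem{Calogero} F. Calogero. Physica {\bf D152--153}, 78 (2001).

\bibitem{Graves} L. M. Graves. ``Some mapping theorems''. Duke Math. J. {\bf 17}, 111 (1950).

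\bibitem{Kato} T. Kato. ``Perturbation Theory for Linear Operators''. 2nd ed., Springer (1976).

\bibitem{Szego} G. Szeg\H{o}. ``Orthogonal Polynomials''. 4th ed., AMS (1975), Section 6.7.

\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Chapter 9.

\bibitem{Jenke} T. Jenke, P. Geltenbort, H. Lemmel, H. Abele. Nature Phys. {\bf 7}, 468 (2011).

\bibitem{Ichikawa} G. Ichikawa et al. Phys. Rev. Lett. {\bf 112}, 071101 (2014).

\end{thebibliography}
\end{document}
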